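\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Hypocoercivity by velocity reversal]
{Hypocoercivity of Langevin-type dynamics on manifolds by velocity reversal}
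\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grothaus and Mertin state that Langevin and fibre lay-down dynamics over a
complete Riemannian manifold converge exponentially fast in~$L^2$, given a
Poincar\'e inequality and a bound for the Hessian of the potential by its
gradient. We show that this is false as stated. We then give a short proof,
with explicit constants, under one added hypothesis: a lower bound for the
Ricci curvature, which may deteriorate with the gradient of the potential.
The proof uses reversal of the velocity and one time-independent test
function. It needs no modified norm, no auxiliary operator, no space-time
Poincar\'e inequality and no hypoellipticity. Existence of the semigroups and
their strong convergence are proved under the original assumptions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In a Langevin equation noise and friction act on the velocity only, so the
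energy estimate does not by itself give convergence to equilibrium. In
Euclidean space the equation reads
\[
  \mathrm{d}x_t=v_t\dd t,\qquad
  \mathrm{d}v_t=-\beta^{-1}\nabla\Phi(x_t)\dd t-\alpha v_t\dd t
  +\sqrt{2\alpha/\beta}\dd W_t .
\]
M.~Grothaus and M.\,C.~Mertin~\cite{GM20} study its analogue over a complete
Riemannian manifold~$M$, together with a unit speed variant, the fibre lay-down
model. Their main results, \cite[Theorems~3.2 and~4.1]{GM20}, assume the
conditions (M) and (P) recalled below.\footnote{All our statements
about~\cite{GM20} refer to the arXiv version.} They assert that the closure of
the Kolmogorov operator on smooth test functions generates a contraction
semigroup $(T_t)_{t\ge0}$ on $H=L^2(\mu)$, where $\mu$ is the equilibrium
measure, and that
\begin{equation}\label{eq:decay}
  \norm{T_tg-(g,1)}\le\kappa_1\e^{-\kappa_2t}\norm{g-(g,1)}
  \qquad\text{for all } g\in H,\ t\ge0
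\end{equation}
with computable constants $\kappa_1,\kappa_2\in(0,\infty)$.

\emph{We do not prove \eqref{eq:decay} in this generality, because it is false.}
Neither (M) nor (P) restricts the curvature of~$M$, and in every dimension
$n\ge2$ there is a counterexample with constant potential. The gap
in~\cite{GM20} is in the last lemma of Section~3.2 there. It applies Euclidean
elliptic estimates on~$M$, where Bochner's formula has an additional Ricci
term. We prove \eqref{eq:decay} under the extra hypothesis
$\Ric\ge-K(1+|\nabla\Phi|)$. This covers Euclidean space, all compact manifolds
and all manifolds with Ricci curvature bounded from below. Our Langevin rate
depends on $K$ and~$n$, besides the parameters listed in
\cite[Theorem~3.2]{GM20}. We show that neither dependence can be removed.

The proof in~\cite{GM20} follows the method of J.~Dolbeault, C.~Mouhot and
C.~Schmeiser~\cite{DMS15}, which builds on work of F.~H\'erau~\cite{Her06} and
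whose domain questions were settled by Grothaus and
P.~Stilgenbauer~\cite{GS14,GS16}. One constructs an auxiliary operator, bounds
its products with the parts of the generator, and adds a small multiple of it
to the scalar product. The simplest version we know is the Euclidean one of
Z.~Fan, B.~Li and J.~Lu~\cite{FLL26}. It keeps these steps and quotes the
existence of the semigroup from~\cite{GS16}. In~\cite{GS14,GM20} existence is
derived from H\"ormander's theorem, following~\cite{HN05}, and from
perturbation arguments. A second method rests on space-time Poincar\'e
inequalities~\cite{AAMN24,CLW23}. A.~Eberle and F.~L\"orler~\cite{EL24} carry
it out on manifolds with $\Ric+\nabla^2\Phi$ bounded from below and discrete
spectrum. For compact manifolds see also the notes of C.~Villani~\cite{Vil26}.

Our argument is different. Let $P$ be the average over velocities and let $R$
reverse the velocity. The classical relation $T_s^*=RT_sR$ gives
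\begin{equation}\label{eq:idea}
  \norm{T_sg}^2\le(Rg,T_{2s}g)+2\norm{(1-P)T_sg}^2 .
\end{equation}
The energy estimate controls the time integral of the last term. The first
term on the right pairs the solution with a \emph{fixed} function. Its time
integral can therefore be estimated with one test function, chosen from the
initial datum alone, and it is enough to do so for a dense set of data. Thus no
operator has to be inverted, extended or differentiated along the flow, and
there is no small parameter. We also shorten the construction of the semigroup:
mollification and a cut-off in the energy replace both hypoellipticity and
perturbation theory.

Two earlier works are close in spirit. E.~Bernard, M.~Fathi, A.~Levitt and
G.~Stoltz~\cite{BFLS22} use velocity reversal and Schur complements to bound
the inverse of the generator. Eberle and L\"orler~\cite{EL26} deduce relaxation
from a time-independent estimate, namely a singular value gap for two
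independent copies of the process. We have not seen \eqref{eq:idea} used for
this purpose. Our other ingredients are known, and we reprove them in the form
we need. The test function is the one behind the auxiliary operator of
\cite{Her06,DMS15,FLL26}. The elliptic estimates adapt those of~\cite{DMS15}
and \cite[Lemma~A.24]{Vil09}. The mollification argument goes back to
K.\,O.~Friedrichs~\cite{Fri44} and to R.\,J.~DiPerna and
P.-L.~Lions~\cite{DL89}.

The results are arranged as follows.
\begin{itemize}
\item Theorem~\ref{thm:abstract} turns \eqref{eq:idea} into exponential decay,
  and Proposition~\ref{prop:gen} provides the semigroups.
\item Theorems~\ref{thm:Langevin} and~\ref{thm:fld} are the corrected main
  theorems of~\cite{GM20}. Only the exponential rate uses the curvature
  hypothesis.
\item Theorem~\ref{thm:counter} gives the counterexamples. The positive results
  do not depend on it.
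\end{itemize}

\section{Preliminaries}\label{sec:prelim}

All functions are real-valued. The position manifold is as in~\cite{GM20}.

\begin{condition}[Position manifold (M)]
$(M,\ip{\cdot}{\cdot})$ is a smooth, connected, complete Riemannian manifold
without boundary, of dimension $n\ge2$.
\end{condition}

Completeness provides functions
\begin{equation}\label{eq:eta}
  \eta_k\in C_c^\infty(M;[0,1])\quad\text{with}\quad
  \eta_k\to1\text{ pointwise}\quad\text{and}\quad|\nabla\eta_k|\le1/k,
\end{equation}
obtained by smoothing $(1-\operatorname{dist}(o,\cdot)/(2k))^+$ for a fixed
$o\in M$.

\subsection{General hypocoercivity method}

Let $\mu$ be a probability measure and $H=L^2(\mu)$, with scalar product
$(\cdot,\cdot)$. Put $H_0=\{g\in H:(g,1)=0\}$. The next two conditions replace
the lists of the same names in~\cite{GS14,GM20}.

\begin{condition}[Data conditions (D)]\hfill
\begin{itemize}
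\item[(D1)] \emph{Semigroup:} $(L,D(L))$ generates a strongly continuous
  contraction semigroup $(T_t)_{t\ge0}$ on~$H$. Moreover, $1\in D(L)$ and $L1=0$.
\item[(D2)] \emph{Reversal:} $R$ is a bounded operator with $R=R^*=R^{-1}$ and
  $T_t^*=RT_tR$. Further, $P$ is an orthogonal projection with $P1=1$ and $RP=P$.
\end{itemize}
\end{condition}

We write $f^\perp=f-Pf$. Taking adjoints gives $PR=P$. Also $T_t^*1=T_t1=1$, so
$T_t$ maps $H_0$ into itself.

\begin{condition}[Hypocoercivity conditions (H)]\hfill
\begin{itemize}
\item[(H1)] \emph{Microscopic coercivity:} There is $\gamma>0$ with
  $-(Lf,f)\ge\gamma\norm{f^\perp}^2$ for all $f\in D(L)$.
\item[(H2)] \emph{Enough test functions:} There is a subspace $W\subseteq D(L)$
  such that $PL(W)$ is dense in $P(H_0)$.
\item[(H3)] \emph{Bounds for test functions:} There are $a>0$ and $b\ge1$ with
  $\norm{w}\le a\norm{PLw}$ and $\norm{Lw}\le b\norm{PLw}$ for all $w\in W$.
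\end{itemize}
\end{condition}

\begin{theorem}[Hypocoercivity by reversal]\label{thm:abstract}
Assume \textup{(D)}, \textup{(H1)} and \textup{(H2)}. Then $T_tg\to(g,1)$ in~$H$
as $t\to\infty$, for every $g\in H$. If \textup{(H3)} holds as well, then
\eqref{eq:decay} holds with
\[
  \kappa_1=\sqrt2,\qquad\kappa_2=\frac{\ln2}{2\tau},\qquad
  \tau=4a+\frac{4(1+b^2)}{\gamma}.
\]
\end{theorem}

\begin{proof}
Write $g_s=T_sg$. For $g\in D(L)$, (H1) gives
$\frac{\mathrm d}{\mathrm ds}\norm{g_s}^2\le-2\gamma\norm{g_s^\perp}^2$. Hence,
by density,
\begin{equation}\label{eq:energy}
  \int_0^t\norm{g_s^\perp}^2\dd s\le\frac{\norm g^2}{2\gamma}
  \qquad\text{for all } g\in H,\ t\ge0 .
\end{equation}
Since $RP=PR=P$, every $f\in H$ satisfies
$\norm f^2-(Rf,f)=(f^\perp-Rf^\perp,f^\perp)\le2\norm{f^\perp}^2$. Moreover,
$(Rg_s,g_s)=(T_s^*Rg,g_s)=(Rg,g_{2s})$. This proves \eqref{eq:idea}. As
$\norm{g_s}$ is nonincreasing, integration yields
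\begin{equation}\label{eq:linear}
  t\norm{g_t}^2\le\int_0^t\norm{g_s}^2\dd s
  \le\frac12\int_0^{2t}(Rg,g_s)\dd s+\frac{\norm g^2}{\gamma}.
\end{equation}

By (H2), the $g\in H_0$ with $Pg=PLw$ for some $w\in W$ are dense in~$H_0$. For
such a $g$ write $g=Lw+z$. Then $PRz=Pz=0$, and therefore
\[
  (Rg,g_s)=(RT_sLw,g)+(Rz,g_s^\perp)
  =\frac{\mathrm d}{\mathrm ds}(RT_sw,g)+(Rz,g_s^\perp).
\]
Insert this into \eqref{eq:linear}, and estimate the last term by the
Cauchy--Schwarz inequality and \eqref{eq:energy}. The result is
\begin{equation}\label{eq:main}
  \norm{g_t}^2\le\frac{\norm w\norm g}{t}
  +\frac{\norm z\norm g}{2\sqrt{\gamma t}}+\frac{\norm g^2}{\gamma t}.
\end{equation}
So $g_t\to0$ on a dense subset of~$H_0$, and by contractivity on all of~$H_0$.

Under (H3) we have $\norm w\le a\norm g$ and
\[
  \norm z=\norm{g^\perp-(Lw)^\perp}
  \le\norm{g^\perp}+\sqrt{b^2-1}\,\norm{Pg}\le b\norm g .
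\]
Since $\tau\ge4(a+1/\gamma)$ and $\gamma\tau\ge4b^2$, \eqref{eq:main} gives
$\norm{T_\tau g}^2\le\frac12\norm g^2$. This extends to $H_0$ by density.
Iterating, we get $\norm{T_tg}^2\le2^{1-t/\tau}\norm g^2$ for all $g\in H_0$.
\end{proof}

\begin{remark}
Passing from a time-integrated bound to exponential decay is familiar from
Datko's theorem~\cite{Dat70}. If $L$ is invertible on~$H_0$, we may take
$w=L^{-1}g$ and $z=0$ in \eqref{eq:main}. Then (D) and (H1) alone give
$t\norm{T_t}^2\le\norm{L^{-1}}+1/\gamma$ for the operator norms on~$H_0$. So
bounds for $L^{-1}$, such as those in~\cite{BFLS22}, already imply exponential
decay.
\end{remark}

\subsection{Bundle measures and the geodesic spray}\label{sec:bundle}

Let $\Phi\in C^2(M)$ be such that $m=\e^{-\Phi}\vol$ is a probability measure.
Put $\Delta_\Phi u=\Delta u-\ip{\nabla\Phi}{\nabla u}$. Tensors carry the
Frobenius norm.

The state space $Q$ is the tangent bundle $TM$ or the unit tangent bundle~$SM$.
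We write its points as $(x,v)$ with $v\in T_xM$; no global trivialisation is
implied. The fibre over $x$ carries a probability measure~$\nu_x$. It is the
centred Gaussian measure with covariance $\beta^{-1}\mathrm{Id}$ if $Q=TM$, and
the uniform measure if $Q=SM$. We set
\[
  \mu(\mathrm dx\,\mathrm dv)=\nu_x(\mathrm dv)\,m(\mathrm dx),\qquad
  Pf(x)=\int f(x,v)\,\nu_x(\mathrm dv),\qquad Rf(x,v)=f(x,-v).
\]
Functions on $M$ are regarded as functions on~$Q$. Then $P$ is the orthogonal
projection of $H=L^2(\mu)$ onto $L^2(m)$, and $R=R^*=R^{-1}$, $RP=P$.

The geodesic spray $X$ is the vector field on $Q$ that generates the geodesic
flow. Differentiation along geodesics gives $RXR=-X$, $X|v|^2=0$ and
\begin{equation}\label{eq:spray}
  Xu=\ip v{\nabla u},\qquad X\ip v{\nabla u}=\nabla^2u(v,v)
  \qquad\text{for } u\in C^2(M).
\end{equation}
By Liouville's theorem the geodesic flow preserves
$\nu_x(\mathrm dv)\vol(\mathrm dx)$. Thus $X(f\e^{-\Phi})$ integrates to zero
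against this measure, that is,
\begin{equation}\label{eq:Liouville}
  \int Xf\dd\mu=\int\ip v{\nabla\Phi}f\dd\mu\qquad\text{for } f\in C_c^1(Q).
\end{equation}

\subsection{Existence of the semigroup}

We use the Lumer--Phillips theorem: a densely defined operator $L$ on $H$ with
$(Lf,f)\le0$ is closable, and its closure generates a strongly continuous
contraction semigroup if $1-L$ has dense range.

\begin{proposition}[Criterion for (D)]\label{prop:gen}
Let $L$ be a differential operator on $Q$ with the following properties.
\begin{itemize}
\item[(i)] $(Lf,g)=(f,RLRg)$ whenever $f,g\in C^2(Q)$ and one of them has
  compact support.
\item[(ii)] Near each point there are smooth coordinates $(x,y)$ in which
  $L=q\,(\Delta_y+Y)$, with a smooth function $q>0$ and a $C^1$ vector field~$Y$.
\item[(iii)] There are $\varphi_k\in C_c^2(Q;[0,1])$ such that $\varphi_k\to1$
  and $L\varphi_k\to0$ pointwise, and $\sup_k\norm{L\varphi_k}_\infty<\infty$.
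\end{itemize}
Then $(L,C_c^\infty(Q))$ is closable and its closure satisfies \textup{(D)}.
Every $w\in C^2(Q)$ with $w,Lw\in H$ lies in the domain of the closure and is
mapped to~$Lw$.
\end{proposition}

\begin{proof}
The operator $L'=RLR$ satisfies (ii) too, since $(x,v)\mapsto(x,-v)$ is a
diffeomorphism. So $L$ and $L'$ annihilate constants, and for smooth $f$
\begin{equation}\label{eq:square}
  L(f^2)\ge2fLf,\qquad L'(f^2)\ge2fL'f .
\end{equation}
In particular $2(Lf,f)\le(L(f^2),1)=0$ for $f\in C_c^\infty(Q)$.

Let $f\in H$ be orthogonal to $(1-L)C_c^\infty(Q)$. By approximation,
$(f,L\varphi)=(f,\varphi)$ for all $\varphi\in C_c^2(Q)$. Take a chart in which
$L'=q\,(\Delta_y+Y)$, and let $\rho$ be the positive $C^2$ density of $\mu$ in
this chart. Choosing $\varphi=\psi/(\rho q)$ with $\psi\in C_c^\infty$ and
using~(i), we find $(\Delta_y+Y)f=f/q$ in the sense of distributions.

Let $f_\varepsilon$ be the mollification of $f$ in the chart. Mollification
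commutes with~$\Delta_y$. By Lemma~\ref{lem:Friedrichs} it commutes with $Y$ up
to an error that tends to zero in $L^2_{\mathrm{loc}}$. Hence
$f_\varepsilon\to f$ and $L'f_\varepsilon\to f$ in $L^2_{\mathrm{loc}}$. For
$0\le\varphi\in C_c^2$ supported in the chart, (i) and \eqref{eq:square} give
$\int f_\varepsilon^2L\varphi\dd\mu
\ge2\int f_\varepsilon(L'f_\varepsilon)\varphi\dd\mu$. In the limit,
\[
  \int f^2L\varphi\dd\mu\ge2\int f^2\varphi\dd\mu .
\]
Both sides are linear in~$\varphi$, so a partition of unity extends this to all
$0\le\varphi\in C_c^2(Q)$. With $\varphi=\varphi_k$, dominated convergence gives
$0\ge2\norm f^2$. Thus the closure $\bar L$ generates a contraction semigroup.

By (i), $R\bar LR\subseteq\bar L^*$. Equality holds, because $1-R\bar LR$ is
surjective and $1-\bar L^*$ is injective. Hence $T_t^*=RT_tR$, and
$C_c^\infty(Q)$ is a core for~$\bar L^*$. For $w$ as in the statement, (i) gives
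$(Lw,\varphi)=(w,\bar L^*\varphi)$ on this core. So
$w\in D(\bar L^{**})=D(\bar L)$ and $\bar Lw=Lw$. This applies in particular to
$w=1$.
\end{proof}

From now on the closure is also denoted by~$L$.

\section{Hypocoercivity for geometric Langevin dynamics}\label{sec:Langevin}

Let $Q=TM$ and $\alpha,\beta>0$. Write $\nabla_v$ and $\Delta_v$ for the gradient
and the Laplacian of the Euclidean space~$T_xM$. The Langevin generator
of~\cite{GM20} is
\begin{equation}\label{eq:L}
  L=S+A,\qquad S=\frac\alpha\beta\Delta_v-\alpha\ip v{\nabla_v},\qquad
  A=X-\frac1\beta\ip{\nabla\Phi}{\nabla_v}.
\end{equation}
Of the next two conditions, the first is that of~\cite{GM20} and the second is
our addition.

\begin{condition}[Potential conditions (P)]\hfill
\begin{itemize}
\item[(P1)] $\Phi$ is bounded from below, and $m=\e^{-\Phi}\vol$ is a
  probability measure.
\item[(P2)] There is $\Lambda>0$ with $\Lambda\Var_m(u)\le\int|\nabla u|^2\dd m$
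  for all $u\in C_c^\infty(M)$.
\item[(P3)] $\Phi\in C^2(M)$, and $|\nabla^2\Phi|\le c\,(1+|\nabla\Phi|)$ for
  some $c>0$.
\end{itemize}
\end{condition}

\begin{condition}[Curvature condition (C)]
There is $K\ge0$ such that $\Ric(v,v)\ge-K(1+|\nabla\Phi(x)|)\,|v|^2$ for all
$(x,v)\in TM$.
\end{condition}

The rates are expressed through the positive constants given by
\begin{equation}\label{eq:C}
  C_1^2=2+\frac{2(c+K)(2+c\sqrt n+2c+2K)}{\Lambda},\qquad
  C_2=\frac{1+c\sqrt n}{\sqrt\Lambda}+2C_1 .
\end{equation}

\begin{theorem}[Hypocoercivity of the Langevin dynamics]\label{thm:Langevin}
Assume \textup{(M)} and \textup{(P)}. Then $(L,C_c^\infty(TM))$ is closable
in~$H$, its closure generates a strongly continuous contraction semigroup
$(T_t)_{t\ge0}$, and $T_tg\to(g,1)$ for every $g\in H$. If \textup{(C)} holds as
well, then \eqref{eq:decay} holds with $\kappa_1=\sqrt2$ and
$\kappa_2=(\ln2)/(2\tau)$, where
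\[
  \tau=4\sqrt{\frac\beta\Lambda}+\frac{4\alpha\beta}{\Lambda}
  +\frac{8(1+C_1^2)}{\alpha}.
\]
\end{theorem}

We check the conditions of Theorem~\ref{thm:abstract}, assuming (M) and (P)
throughout.

\subsection{Data conditions}

\begin{lemma}[Conditions (D) and (H1)]\label{lem:L:D}
The operator \eqref{eq:L} satisfies the hypotheses of
Proposition~\ref{prop:gen}. Its closure satisfies \textup{(H1)} with
$\gamma=\alpha$.
\end{lemma}

\begin{proof}
(i) Gaussian integration by parts gives
$\int\ip\xi{\nabla_vf}\dd\nu_x=\beta\int\ip\xi vf\dd\nu_x$ for $\xi\in T_xM$.
With \eqref{eq:Liouville} this shows $\int Af\dd\mu=0$ for $f\in C_c^1(Q)$.
Applied to a product, it shows that $A$ is antisymmetric. Further,
$(Sf,g)=-\frac\alpha\beta\int\ip{\nabla_vf}{\nabla_vg}\dd\mu$ is symmetric, and
$RLR=S-A$.

(ii) Take a chart $x$ of~$M$, and let $y$ be the components of $v$ in a local
orthonormal frame. Then $\Delta_v=\Delta_y$, and the other terms of $L$ form a
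$C^1$ vector field.

(iii) The energy $E=\frac\beta2|v|^2+\Phi-\inf\Phi$ satisfies $AE=0$. Choose
$\chi\in C_c^\infty((-1,1);[0,1])$ with $\chi(0)=1$ and put
$\varphi_k=\eta_k\,\chi(E/k)$. Then $\varphi_k\to1$, and
\[
  L\varphi_k=\chi(E/k)\ip v{\nabla\eta_k}
  +\alpha\eta_k\Bigl(\frac{n-\beta|v|^2}{k}\chi'(E/k)
  +\frac{\beta|v|^2}{k^2}\chi''(E/k)\Bigr)
\]
tends to zero pointwise. On the support of $\varphi_k$ we have
$\beta|v|^2\le2k$. So this support is compact, and $L\varphi_k$ is bounded
uniformly in~$k$.

Finally, the Gaussian Poincar\'e inequality
$\beta\Var_{\nu_x}(f)\le\int|\nabla_vf|^2\dd\nu_x$ gives
$-(Lf,f)=\frac\alpha\beta\norm{\nabla_vf}^2\ge\alpha\norm{f^\perp}^2$ for
$f\in C_c^\infty(Q)$. The resulting inequality (H1) passes to the closure.
\end{proof}

\subsection{Hypocoercivity conditions}

We need two facts about~$\Delta_\Phi$. The first is the $L^2$ Liouville theorem
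of S.-T.~Yau~\cite{Yau76} in dual form.

\begin{lemma}[Dense range]\label{lem:dense}
$\Delta_\Phi C_c^\infty(M)$ is dense in $P(H_0)=\{h\in L^2(m):\int h\dd m=0\}$.
\end{lemma}

\begin{proof}
Each $\Delta_\Phi u$ has mean zero. Let $h\in L^2(m)$ be orthogonal to
$\Delta_\Phi C_c^\infty(M)$, and hence to $\Delta_\Phi C_c^2(M)$. Testing with
$u=\e^\Phi\psi$, $\psi\in C_c^\infty(M)$, gives
$\Delta h=\dv(h\nabla\Phi)-h\Delta\Phi$ in the sense of distributions. Thus
$\Delta h\in H^{-1}_{\mathrm{loc}}$, and interior regularity for $\Delta$ gives
$h\in H^1_{\mathrm{loc}}$. Consequently $\int\ip{\nabla h}{\nabla u}\dd m=0$ for
all compactly supported $u\in H^1$. The choice $u=\eta_k^2h$ yields
$\norm{\eta_k\nabla h}\le2\norm{h\nabla\eta_k}\le2\norm h/k$. So $\nabla h=0$,
and $h$ is constant.
\end{proof}

The second fact is the only place where curvature enters.

\begin{lemma}[Elliptic estimates]\label{lem:elliptic}
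Assume \textup{(C)}. For all $u\in C_c^\infty(M)$,
\[
  \norm{\nabla u}\le\Lambda^{-1/2}\norm{\Delta_\Phi u},\qquad
  \norm{\nabla^2u}\le C_1\norm{\Delta_\Phi u},\qquad
  \bigl\lVert|\nabla\Phi|\,|\nabla u|\bigr\rVert\le C_2\norm{\Delta_\Phi u}.
\]
\end{lemma}

\begin{proof}
Call the three left-hand sides $p$, $h$ and~$\ell$. We may assume $p>0$. The
first bound follows from (P2), because
$p^2=-(\Delta_\Phi u,u-(u,1))\le\norm{\Delta_\Phi u}\Lambda^{-1/2}p$.

Bochner's formula (see e.g.~\cite{BGL14}) states that
\[
  \tfrac12\Delta_\Phi|\nabla u|^2=|\nabla^2u|^2+\ip{\nabla u}{\nabla\Delta_\Phi u}
  +(\Ric+\nabla^2\Phi)(\nabla u,\nabla u).
\]
Integrate it, and use (P3), (C) and
$\int(1+|\nabla\Phi|)|\nabla u|^2\dd m\le p(p+\ell)$. This gives
\begin{equation}\label{eq:Bochner}
\begin{aligned}
  h^2&=\norm{\Delta_\Phi u}^2-\int(\Ric+\nabla^2\Phi)(\nabla u,\nabla u)\dd m\\
  &\le\norm{\Delta_\Phi u}^2+(c+K)\,p(p+\ell).
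\end{aligned}
\end{equation}
Integration by parts and $|\Delta\Phi|\le\sqrt n\,|\nabla^2\Phi|$ give
\[
  \ell^2=\int\dv\bigl(|\nabla u|^2\nabla\Phi\bigr)\dd m
  \le c\sqrt n\,p(p+\ell)+2h\ell\le(c\sqrt n\,p+2h)(p+\ell).
\]
Since $\ell^2\ge(\ell-p)(p+\ell)$, we obtain
\begin{equation}\label{eq:ell}
  \ell\le(1+c\sqrt n)\,p+2h .
\end{equation}
Insert \eqref{eq:ell} into \eqref{eq:Bochner} and use
$2(c+K)ph\le\frac12h^2+2(c+K)^2p^2$. Together with the first bound, this proves
the second. The third then follows from \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Langevin}]
Let $W$ consist of the functions $w=\ip v{\nabla u}$ with $u\in C_c^\infty(M)$.
By \eqref{eq:spray},
\begin{equation}\label{eq:Lw}
  Lw=\frac1\beta\Delta_\Phi u
  +\Bigl(\nabla^2u(v,v)-\frac1\beta\Delta u\Bigr)-\alpha w .
\end{equation}
Both $w$ and $Lw$ lie in~$H$, so $W\subseteq D(L)$ by Proposition~\ref{prop:gen}.
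For a symmetric bilinear form $B$ on~$T_xM$, the function $B(v,v)$ has
$\nu_x$-mean $\beta^{-1}\tr B$ and variance $2\beta^{-2}|B|^2$, as one sees by
diagonalising~$B$. On each fibre, the three terms in \eqref{eq:Lw} are thus
constant, even with mean zero, and odd, respectively. Hence they are orthogonal,
and
\[
  PLw=\frac1\beta\Delta_\Phi u,\qquad
  \norm w^2=\frac1\beta\norm{\nabla u}^2,\qquad
  \norm{Lw}^2=\norm{PLw}^2+\frac2{\beta^2}\norm{\nabla^2u}^2+\alpha^2\norm w^2 .
\]
Now Lemma~\ref{lem:dense} gives (H2). Under (C), Lemma~\ref{lem:elliptic} gives
(H3) with $a^2=\beta/\Lambda$ and $b^2=1+2C_1^2+\alpha^2a^2$. In view of
Lemma~\ref{lem:L:D}, Theorem~\ref{thm:abstract} applies.
\end{proof}

\begin{remark}[Dimension-free rate]
Suppose that $\Ric+\nabla^2\Phi\ge-K_0$, with $K_0\ge0$, holds in place of (C)
and of the inequality in~(P3). The identity in \eqref{eq:Bochner} then gives the
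Hessian bound at once, and Theorem~\ref{thm:Langevin} holds with
$C_1^2=1+K_0/\Lambda$. For $\beta=1$ the rate $\kappa_2$ is within a universal
factor of $\alpha\Lambda/(\alpha+\sqrt\Lambda+\sqrt{K_0})^2$. This is the order
obtained in~\cite{CLW23,FLL26}. The numerical constant in~\cite{FLL26} is better
than ours.
\end{remark}

\section{Hypocoercivity for the fibre lay-down model}\label{sec:fld}

Let $Q=SM$ and $\sigma>0$. Write $\nabla_\Sp$ and $\Delta_\Sp$ for the gradient
and the Laplacian of the unit sphere in~$T_xM$. The operator of
\cite[Theorem~4.1]{GM20}, with its potential denoted by~$\Phi$, is
\begin{equation}\label{eq:fld}
  L=S+A,\qquad S=\frac{\sigma^2}{2}\Delta_\Sp,\qquad
  A=X-\frac1{n-1}\ip{\nabla\Phi}{\nabla_\Sp}.
\end{equation}
That theorem also assumes an identity between two lifts of the potential. We do
not need it.

\begin{theorem}[Hypocoercivity of the fibre lay-down dynamics]\label{thm:fld}
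Assume \textup{(M)} and \textup{(P)}. Then $(L,C_c^\infty(SM))$ is closable
in~$H$, its closure generates a strongly continuous contraction semigroup
$(T_t)_{t\ge0}$, and $T_tg\to(g,1)$ for every $g\in H$. If \textup{(C)} holds as
well, then \eqref{eq:decay} holds with $\kappa_1=\sqrt2$ and
$\kappa_2=(\ln2)/(2\tau)$, where
\[
  \tau=4\sqrt{\frac n\Lambda}+\frac{4\gamma n}{\Lambda}+\frac{8(1+C_3^2)}{\gamma},
  \qquad\gamma=\frac{(n-1)\sigma^2}{2},\qquad C_3=C_1+\frac{C_2}{n-1}.
\]
\end{theorem}

Only the computations in the fibre change. Recall that the smallest positive
eigenvalue of $-\Delta_\Sp$ is $n-1$, with eigenfunctions $v\mapsto\ip\xi v$.

\subsection{Data conditions}

\begin{lemma}[Conditions (D) and (H1)]\label{lem:F:D}
The operator \eqref{eq:fld} satisfies the hypotheses of
Proposition~\ref{prop:gen}. Its closure satisfies \textup{(H1)} with
$\gamma=(n-1)\sigma^2/2$.
\end{lemma}

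\begin{proof}
The tangential part of $\xi\in T_xM$ is $\nabla_\Sp\ip\xi v$. Hence
$\int\ip\xi{\nabla_\Sp f}\dd\nu_x=(n-1)\int\ip\xi vf\dd\nu_x$, and (i) follows
from \eqref{eq:Liouville} as in Lemma~\ref{lem:L:D}. For (ii), take a local
orthonormal frame and stereographic coordinates $y$ on the sphere. These are
conformal, so $\Delta_\Sp$ is a smooth positive multiple of $\Delta_y$ plus a
smooth vector field. For (iii) take $\varphi_k=\eta_k$, so that
$|L\varphi_k|=|\ip v{\nabla\eta_k}|\le1/k$. Finally,
$-(Lf,f)=\frac{\sigma^2}2\norm{\nabla_\Sp f}^2\ge\gamma\norm{f^\perp}^2$ on
$C_c^\infty(Q)$, and (H1) follows by closure.
\end{proof}

\subsection{Hypocoercivity conditions}

The test functions are the same as before.

\begin{proof}[Proof of Theorem~\ref{thm:fld}]
Let $W\subseteq C_c^\infty(SM)$ consist of the functions $w=\ip v{\nabla u}$
with $u\in C_c^\infty(M)$. Define a symmetric form $B$ by
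\[
  B(v,v)=\nabla^2u(v,v)+\frac1{n-1}\ip v{\nabla\Phi}\ip v{\nabla u}.
\]
From \eqref{eq:spray} and $\nabla_\Sp w=\nabla u-\ip v{\nabla u}v$ we get
\[
  Lw=B(v,v)-\frac{\ip{\nabla\Phi}{\nabla u}}{n-1}-\gamma w
  =\frac1n\Delta_\Phi u+\Bigl(B(v,v)-\frac1n\tr B\Bigr)-\gamma w .
\]
On the sphere, $B(v,v)$ has mean $\frac1n\tr B$ and second moment
$\frac{2|B|^2+(\tr B)^2}{n(n+2)}$. Its variance is therefore at most
$2|B|^2/n^2$. The three terms are again orthogonal, and
\[
  PLw=\frac1n\Delta_\Phi u,\qquad\norm w^2=\frac1n\norm{\nabla u}^2,\qquad
  \norm{Lw}^2\le\norm{PLw}^2+\frac2{n^2}\norm B^2+\gamma^2\norm w^2 .
\]
Lemma~\ref{lem:dense} gives (H2). Under (C), Lemma~\ref{lem:elliptic} gives
$\norm B\le C_3\norm{\Delta_\Phi u}$, and so (H3) holds with $a^2=n/\Lambda$ and
$b^2=1+2C_3^2+\gamma^2a^2$. In view of Lemma~\ref{lem:F:D},
Theorem~\ref{thm:abstract} applies.
\end{proof}

\section{Counterexamples to the uncorrected statements}\label{sec:counter}

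It remains to justify our changes to the statements of~\cite{GM20}.

\begin{theorem}[Curvature and dimension cannot be ignored]\label{thm:counter}\hfill
\begin{itemize}
\item[(a)] For every $n\ge2$ there is an $n$-dimensional manifold with a constant
  potential that satisfies \textup{(M)} and \textup{(P)}, and on which
  \eqref{eq:decay} fails for both dynamics, for all positive
  $\alpha,\beta,\sigma,\kappa_1,\kappa_2$.
\item[(b)] Given $\alpha,\beta,\kappa_1,\kappa_2>0$, there are $M$ and $\Phi$ that
  satisfy \textup{(M)}, \textup{(P)} and \textup{(C)} with $\Lambda=1/17$ and
  $c=K=2$, and for which \eqref{eq:decay} fails for the Langevin dynamics.
\end{itemize}
\end{theorem}

The extra identity in \cite[Theorem~4.1]{GM20} is required there only up to an
additive constant, and constant potentials satisfy it. So (a) contradicts both
main theorems of~\cite{GM20}.

The reason is that the flux of particles through a neck is at most proportional
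to its cross-section, whereas a thin neck does not spoil the Poincar\'e
inequality if it is short enough. It is well known that a Poincar\'e inequality
alone gives no isoperimetric bound; see \cite{Bus82} and
\cite[Section~1.2]{Mil09}. The next lemma adapts M.~Ledoux's semigroup
proof~\cite{Led94} of Buser's inequality. Put $\vartheta=\beta^{-1/2}$ for the
Langevin dynamics and $\vartheta=n^{-1/2}$ for the fibre lay-down dynamics.

\begin{lemma}[Decay implies an isoperimetric inequality]\label{lem:Cheeger}
Assume \textup{(M)}, \textup{(P)} and \eqref{eq:decay}. Let $t>0$ satisfy
$\kappa_1\e^{-\kappa_2t}\le\frac12$. Then every $u\in C^\infty(M;[0,1])$ with
bounded gradient satisfies
\[
  \Var_m(u)\le2t\vartheta\int|\nabla u|\dd m .
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:gen}, $u\in D(L)$ and $Lu=\ip v{\nabla u}$. We first
check that $0\le T_su\le1$. Let $F\ge0$ be a smooth convex function with bounded
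second derivative and zero set $[0,1]$. For $f\in C_c^\infty(Q)$, properties (ii)
and (i) in Proposition~\ref{prop:gen} give $(Lf,F'(f))\le(L(F(f)),1)=0$. As $F'$
is Lipschitz, $(Lf,F'(f))\le0$ holds on all of~$D(L)$. So $\int F(T_su)\dd\mu$ is
nonincreasing in~$s$, and hence zero.

Now \eqref{eq:decay} and $T_s^*u=RT_su$ give
\[
  \tfrac12\Var_m(u)\le(u-T_tu,u)=-\int_0^t(Lu,RT_su)\dd s
  \le t\int|\ip v{\nabla u}|\dd\mu\le t\vartheta\int|\nabla u|\dd m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $d=n-1$. Let $V\ge0$ and $\psi\le0$ be smooth functions on~$\R$, with $V$
even and $\int_\R(\e^V-1)\dd r\le1$. Put $U(r)=\sqrt{1+r^2}+V(r)$ and
$Z=\int_\R\e^{-U}\dd r$. Consider
\begin{equation}\label{eq:warped}
  M=\R\times(\R/\mathbb Z)^d,\qquad
  \ip\cdot\cdot=\mathrm dr^2+\e^{2\psi(r)/d}\,|\mathrm dy|^2,\qquad
  \Phi=U+\psi+\ln Z .
\end{equation}
The function $r$ is proper and $|\nabla r|=1$, so $M$ is complete. The measure
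$m=Z^{-1}\e^{-U(r)}\dd r\dd y$ is a probability measure.

\emph{Condition \textup{(P2)} holds with $\Lambda=1/17$.} For $r\ge0$ we have
$\int_0^r\e^{V(s)+s/2}\dd s\le3\e^{r/2}$. For $u\in C_c^\infty(\R)$ the
Cauchy--Schwarz inequality therefore gives
\[
  (u(r)-u(0))^2\le3\e^{r/2}\int_0^ru'(s)^2\,\e^{-V(s)-s/2}\dd s .
\]
Multiply by $\e^{-U(r)}\le\e^{-r}$ and integrate:
\[
  \int_0^\infty(u-u(0))^2\e^{-U}\dd r
  \le6\int_0^\infty u'(s)^2\,\e^{-V(s)-s}\dd s
  \le6\e\int_0^\infty u'^2\e^{-U}\dd s .
\]
The same holds on the negative half-line, and $6\e<17$. The flat torus has
spectral gap $4\pi^2$, and the gap of a product measure is the smaller of the
two gaps. Hence
$\Var_m(u)\le17\int(|\partial_ru|^2+|\partial_yu|^2)\dd m$ for
$u\in C_c^\infty(M)$. Since $\psi\le0$, the integrand is at most $|\nabla u|^2$.

\emph{Decay forces a bound on~$V$.} Suppose that (P) and \eqref{eq:decay} hold,
and choose $t$ as in Lemma~\ref{lem:Cheeger}. Fix $r_0\ge0$ and let
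$p=m(\{r>r_0\})$. Then $p\le\frac12$ by symmetry. Since $\e^{-V}\ge1-(\e^V-1)$,
\[
  Zp\ge\e^{-r_0-3}\int_{r_0}^{r_0+2}\e^{-V}\dd r\ge\e^{-r_0-3}.
\]
Apply Lemma~\ref{lem:Cheeger} to a smooth nondecreasing function of $r$ that
rises from $0$ to $1$ on $[r_0,r_0+\varepsilon]$, and let $\varepsilon\to0$. This
gives $p/2\le p(1-p)\le2t\vartheta Z^{-1}\e^{-r_0-V(r_0)}$. Therefore
\begin{equation}\label{eq:Vbound}
  \e^{V(r_0)}\le4\e^3t\vartheta\qquad\text{for all } r_0\ge0 .
\end{equation}

(a) Let $V$ be a sum of smooth bumps of height $j$ at $r=\pm j$, for
$j=1,2,\dots$, each supported in an interval of length $2^{-j-1}\e^{-j}$. Take
$\psi=-U$. Then $\Phi$ is constant, so (P) holds. As $V$ is unbounded,
\eqref{eq:Vbound} fails for every~$t$.

(b) Here $t$ and $\vartheta=\beta^{-1/2}$ are given in advance. Let $V$ be one
compactly supported bump at~$0$, so high that \eqref{eq:Vbound} fails and so
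narrow that $\int(\e^V-1)\dd r\le1$. Fix $\psi_0\in C_c^\infty(\R)$ with
$\psi_0\le0$, $|\psi_0''|\le1$ and $\psi_0'(0)>0$. Put $\psi(r)=N^2\psi_0(r/N)$.
Then $\Phi$ is bounded from below and $|\psi''|\le1$. As $N\to\infty$, $\psi'$
tends to infinity uniformly on the support of~$V$. So we can fix $N$ such that
$|V''|\le|\Phi'|$ everywhere. Finally, choose $d\ge\sup\psi'^2$. By
\eqref{eq:eigen} in the appendix, $\Ric\ge-2$ and
\[
  |\nabla^2\Phi|\le|\Phi''|+\frac{|\psi'|}{\sqrt d}\,|\Phi'|
  \le2+|V''|+|\Phi'|\le2(1+|\nabla\Phi|).
\]
Thus (P) and (C) hold with $c=K=2$, while \eqref{eq:decay} fails.
\end{proof}

\begin{remark}
If only finitely many bumps are kept in~(a), the curvature is bounded by
\eqref{eq:eigen}, but \eqref{eq:Vbound} still forces $t$ to be as large as we
like. So the constants must depend on~$K$, even for fixed~$n$. Also, the bumps
in (a) may be moved outwards without changing their shape. Hence
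\eqref{eq:decay} can fail although $|\Ric|$ grows arbitrarily slowly at infinity.
We do not claim that (C) is necessary for each individual pair $(M,\Phi)$.
\end{remark}

\appendix

\section{Two computations in local coordinates}

The first is the commutator lemma of~\cite{Fri44}. Let $j\in C_c^\infty(\R^N)$
have integral one and support in the unit ball, and put
$j_\varepsilon=\varepsilon^{-N}j(\cdot/\varepsilon)$.

\begin{lemma}[Friedrichs' lemma]\label{lem:Friedrichs}
Let $Y$ be a $C^1$ vector field on an open subset of~$\R^N$. For
$f\in L^2_{\mathrm{loc}}$, let $Yf$ denote the distribution $\dv(fY)-f\dv Y$.
Then $Y(f*j_\varepsilon)-(Yf)*j_\varepsilon\to0$ in $L^2_{\mathrm{loc}}$ as
$\varepsilon\to0$.
\end{lemma}

\begin{proof}
At a point $z$ the difference equals
\[
  \int f(z')\Bigl[\bigl(Y(z)-Y(z')\bigr)\cdot\nabla j_\varepsilon(z-z')
  +\dv Y(z')\,j_\varepsilon(z-z')\Bigr]\dd z' .
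\]
For $z$ in a compact set and small~$\varepsilon$, the bracket is bounded by
$C\varepsilon^{-N}\mathbf 1_{\{|z-z'|\le\varepsilon\}}$. By Young's inequality,
the $L^2$ norm of the difference on this set is at most a constant times the
$L^2$ norm of $f$ on a compact neighbourhood, uniformly in~$\varepsilon$. The
claim is clear for smooth~$f$, and follows in general by density.
\end{proof}

The second concerns the metric $\mathrm dr^2+\omega(r)^2|\mathrm dy|^2$ on
$\R\times(\R/\mathbb Z)^d$. By the standard formulae for warped products, $\Ric$
and the Hessian of a function $\Phi(r)$ are diagonal in the coordinate
directions. In the direction $\partial_r$ their eigenvalues are
$-d\,\omega''/\omega$ and~$\Phi''$. In each of the $d$ other directions they are
$-\omega''/\omega-(d-1)(\omega'/\omega)^2$ and $\Phi'\omega'/\omega$. For
$\omega=\e^{\psi/d}$, as in \eqref{eq:warped}, we obtain in an orthonormal frame
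\begin{equation}\label{eq:eigen}
  \Ric=-\operatorname{diag}\Bigl(\psi''+\frac{\psi'^2}{d},\
  \frac{\psi''+\psi'^2}{d}\,\mathrm{Id}_d\Bigr),\qquad
  \nabla^2\Phi=\operatorname{diag}\Bigl(\Phi'',\
  \frac{\Phi'\psi'}{d}\,\mathrm{Id}_d\Bigr).
\end{equation}

\end{document}
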